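\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}

\title[The refined Gross--Prasad formula for special Bessel periods]
{A short proof of the refined Gross--Prasad formula for special Bessel periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
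Furusawa and Morimoto proved Liu's refinement of the Gross--Prasad conjecture
for non-vanishing special Bessel periods on $\SO(2n+1)\times\SO(2)$, for
tempered cuspidal representations over a totally real field which are discrete
series at infinity. B\"ocherer's conjecture is a consequence. We give a shorter
proof of their theorem under the same hypotheses. Like theirs, it starts from
the Rallis inner product formula and the Lapid--Mao formula. We choose the test
functions so that the required local equality reduces to an identity between
two kernels which do not depend on the representation, and this identity is a
single Fourier inversion. Neither the uniqueness of Bessel models nor any
non-vanishing theorem for local Bessel integrals is needed.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about central values of automorphic $L$-functions comes
from formulas expressing them as periods. For special orthogonal groups, Gross
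and Prasad~\cite{GP} predicted which periods detect the non-vanishing of these
values. Ichino and Ikeda~\cite{II} turned the prediction into a conjectural
identity for $\SO(n+1)\times\SO(n)$, and Liu~\cite{Liu} did the same for all
Bessel periods.

A Bessel period on $\SO(2n+1)\times\SO(2)$ taken against the trivial character
of $\SO(2)$ is said to be special. For these periods Furusawa and Morimoto
proved a non-vanishing theorem in \cite{FM1} and Liu's identity in \cite{FM2}.
They later treated all characters when $n=2$, by a longer chain of theta
correspondences~\cite{FM3}. For general $n$ we know of no proof other than that
of \cite{FM2}. The purpose of this paper is to give a shorter one. We begin
with the definitions needed to state the theorem.

\subsection{Notation}
Let $F$ be a totally real number field, $\mA$ its adele ring and $\psi$ a
non-trivial character of $\mA/F$. Fix a quadratic extension
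$E=F(\sqrt\lambda)$, with quadratic character $\chi_E$. At a finite place,
$\cO_v$ is the ring of integers of $F_v$ and $\varpi_v$ is a uniformizer. For an
algebraic group $\mathbf G$ we put $\mathbf G_v=\mathbf G(F_v)$ and
$[\mathbf G]=\mathbf G(F)\backslash\mathbf G(\mA)$.

Adelic groups carry their Tamagawa measures. A gauge form over $F$ defines a
measure at each place, through the self-dual measure on $F_v$. Unipotent groups
always carry local measures of this kind. Global $L$-functions are completed,
and a superscript $\Sigma$ removes the factors at the places in $\Sigma$.
Vectors in representations are smooth. At real places they need not be finite
under a maximal compact subgroup.

Fix $n\ge2$ and put $\Delta=\prod_{j=1}^n\zeta_F(2j)$, with local factors
$\Delta_v$. Let $U\subset\GL_n$ be the group of upper unitriangular matrices,
and let $\psi_U(u)=\psi(u_{1,2}+\dots+u_{n-1,n})$.

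\subsection{Special Bessel periods}
Let $V=X^+\oplus L\oplus X^-$ be a non-degenerate quadratic space of dimension
$2n+1$ over $F$, with bilinear form $(\ ,\ )$. Here $X^\pm$ are dual totally
isotropic subspaces of dimension $n-1$, orthogonal to $L$. The ternary space $L$
has discriminant $-1$ and contains a vector $e_\lambda$ with
$(e_\lambda,e_\lambda)=\lambda$. Put $G=\SO(V)$. These are exactly the groups
considered in \cite{FM2}.

Choose a basis $e_{-1},\dots,e_{-n+1}$ of $X^-$. Let $S$ be the unipotent
radical of the stabilizer of the flag
$Fe_{-1}\subset Fe_{-1}+Fe_{-2}\subset\dots\subset X^-$. Let
$D\simeq E^\times/F^\times$ be the stabilizer of $e_\lambda$ in $\SO(L)$. The
Bessel subgroup is $R=DS$.

We view an element of $V^n$ as a row of $n$ vectors, so that $G$ acts on the
left and $\GL_n$ on the right. Put
\[
x_0=(e_{-1},\dots,e_{-n+1},e_\lambda)\in V^n .
\]
An element of $R$ adds to each entry of $x_0$ a linear combination of the
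preceding entries, and all such combinations occur. Hence
\begin{equation}\label{e:rho}
r\,x_0=x_0\,\rho(r)\qquad(r\in R)
\end{equation}
defines a surjective homomorphism $\rho:R\to U$. Its kernel $R'$ contains $D$
and is the full stabilizer of $x_0$ in $G$. The usual Bessel character of
$R(\mA)$ is $\chi_\lambda=\psi_U\circ\rho$.

\begin{Definition}
The special Bessel period of an automorphic form $\phi$ on $G(\mA)$ is
\[
B(\phi)=\int_{[R]}\phi(r)\,\chi_\lambda(r)^{-1}\,dr .
\]
\end{Definition}

\subsection{Liu's local integrals}
Let $(\pi,V_\pi)$ be an irreducible cuspidal automorphic representation of
$G(\mA)$ which is tempered at every place and a discrete series at every real
place. Factor the Petersson inner product as
$\langle\ ,\ \rangle=\prod_v\langle\ ,\ \rangle_v$. Choose Haar measures $dt_v$
on $D_v$, almost all giving $D(\cO_v)$ volume one, and define $C_\lambda$ by
$dt=C_\lambda\prod_v dt_v$.

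A function on a $p$-adic unipotent group has a \emph{stable integral}
$\int^{\st}$ if its integral is the same over all sufficiently large compact
open subgroups~\cite{LM1}. At a real place $\int^{\st}$ will mean an absolutely
convergent integral. Put
\[
\alpha_v(\phi_v,\phi_v')=\int_{D_v}\int_{S_v}^{\st}
\langle\pi_v(st)\phi_v,\phi_v'\rangle_v\,\chi_\lambda(s)^{-1}\,ds\,dt .
\]
This is well defined by \cite[Theorem~2.1, Propositions~3.1 and~3.5]{Liu}.

Suppose that $\pi$ has a weak lift $\Pi=\pi_1\boxplus\dots\boxplus\pi_l$ to
$\GL_{2n}(\mA)$, where the $\pi_i$ are distinct cuspidal representations and
each $L(s,\pi_i,\wedge^2)$ has a pole at $s=1$. By \cite{FM1} this is so whenever
$B$ is non-zero on $V_\pi$. Put $L(s,\pi_v,\Ad)=L(s,\Pi_v,\Sym^2)$, define the
standard $L$-factors by the doubling method, and set
\[
\alpha_v^\natural=
\frac{L(1,\pi_v,\Ad)\,L(1,\chi_{E,v})}
{\Delta_v\,L(1/2,\pi_v)\,L(1/2,\pi_v\times\chi_{E,v})}\cdot\alpha_v .
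\]
All these factors are finite, since $\pi_v$ is tempered and $\Pi_v$ is unitary
and generic. At almost all places $\alpha_v^\natural(\phi_v,\phi_v)=1$ for a
spherical unit vector $\phi_v$, by \cite[Theorem~2.2]{Liu}.

\subsection{Main Theorem}
Fix maximal compact subgroups $K_v\subset G_v$, with $K_v=G(\cO_v)$ for almost
all $v$.

\begin{theorem}[{Furusawa--Morimoto \cite[Theorem~1]{FM2}}]\label{t:main}
Let $\pi$ be as above, and assume that $B$ is not identically zero on $V_\pi$.
\begin{enumerate}
\item For every $v$, some $K_v$-finite vector $\phi_v$ of $\pi_v$ satisfies
$\alpha_v(\phi_v,\phi_v)\ne0$.
\item Every non-zero decomposable $\phi=\otimes_v\phi_v\in V_\pi$ satisfies
\begin{equation}\label{e:main}
\frac{|B(\phi)|^2}{\langle\phi,\phi\rangle}
=2^{-l}\,C_\lambda\,\Delta\,
\frac{L(1/2,\pi)\,L(1/2,\pi\times\chi_E)}{L(1,\pi,\Ad)\,L(1,\chi_E)}
\prod_v\frac{\alpha_v^\natural(\phi_v,\phi_v)}{\langle\phi_v,\phi_v\rangle_v}.
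\end{equation}
\end{enumerate}
\end{theorem}

As in \cite{FM2}, we lift $\phi$ to a cusp form $\theta(\varphi,\phi)$ on the
metaplectic group and compute its Whittaker period $W$ in two ways. One is by
unfolding. The other combines the Lapid--Mao formula with the Rallis inner
product formula. These two deep theorems, and the qualitative description of
the lift in \cite{FM1}, are quoted here as they are there.

The simplification concerns the rest of the argument. Given test functions $f_v$
on the groups $G_v$, we choose $\varphi_v$ so that its restriction to the orbit
of $x_0$ is the push-forward of $f_v$. Then $W(\theta(\varphi,\phi))$ is an
explicit multiple of $B(\pi(f)\phi)$, and the local Whittaker integral of the
lift is $\alpha_v(\pi_v(f_v)\phi_v,\pi_v(f_v)\phi_v)$. The vectors $\pi(f)\phi$
span, so the theorem follows. Three parts of the proof in \cite{FM2} disappear.
\begin{itemize}
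\item We never factor $B$ into local functionals, and we never construct a
local theta lift. So we make no appeal to the uniqueness of Bessel or Whittaker
models, or to Howe duality, beyond their use within the quoted theorems.
\item We never divide by $\alpha_v$. Assertion (1) is thus a consequence of
(2). In \cite{FM2} it is needed for (2), and it rests on non-vanishing theorems
for local integrals.
\item We apply Fourier inversion before integrating over $G_v$, when the
function involved is smooth and compactly supported. In \cite{FM2} it is applied
afterwards, which requires the regularity of integrals over a degenerating
family of orbits. The change of order is justified by an elementary estimate,
Lemma~\ref{l:estimate}. This estimate also replaces the Adams--Barbasch
description of the real theta correspondence.
\end{itemize}

\subsection{B\"ocherer's conjecture}
For $n=2$ and $F=\mathbb Q$, Furusawa and Morimoto combine
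Theorem~\ref{t:main} with \cite{FM1} and the local computations of \cite{DPSS}
to prove B\"ocherer's conjecture with an explicit constant
\cite[Theorem~2]{FM2}. That deduction uses only the statement of
Theorem~\ref{t:main}, and we have nothing to add to it.

\subsection{Organization of the paper}
Section~\ref{s:reduction} states the quoted global results, computes the
Whittaker period of a lift, and derives Theorem~\ref{t:main} from a local
equality. Section~\ref{s:local} proves that equality. No result of \cite{FM2}
is used.

\subsection*{Acknowledgements}
The global strategy is that of Furusawa and Morimoto, and the unfolding is due
to Furusawa~\cite{Fu}. Fourier inversion along the Siegel unipotent radical is
used for the same purpose in \cite[3.5]{Liu} and \cite{FM2}. The idea of
matching test functions through the Weil representation comes from the relative
trace formula; see Mao and Rallis~\cite{MR} and Gan and Wan~\cite{GW}.
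Estimates of the type of Lemma~\ref{l:estimate} occur in \cite{He,GI,LW}, and
the averaging over a torus in \ref{ss:padic} is Waldspurger's~\cite[5.1]{Wa2}.
Among recent works, Haan and Kwon~\cite[Appendix~A]{HK} study test functions on
such orbits and the unramified orbit integrals, and Lapid, Mao and
Morimoto~\cite[\S12]{LMM} prove analogous local comparisons for even orthogonal
groups. We claim no novelty for these devices taken separately.

\section{Reduction to a local equality}\label{s:reduction}

\subsection{Set up}
From now on $\pi$ satisfies the hypotheses of Theorem~\ref{t:main}.

\subsubsection{The orbit of $x_0$}
Let $\Sym$ be the space of symmetric $n\times n$ matrices and $\Sym^*$ its dual.
Define $q:V^n\to\Sym^*$, $x\mapsto q_x$, by
\[
q_x(b)=\tfrac12\sum_{i,j}b_{i,j}\,(x_i,x_j).
\]
Thus $q_{x_0}(b)=\lambda b_{n,n}/2$. Let $\Omega\subset V^n$ be the open set of
linearly independent $n$-tuples. The map $q$ is a submersion on $\Omega$, so
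\[
\cX=\{x\in\Omega:q_x=q_{x_0}\}
\]
is a smooth closed subvariety of $\Omega$. By Witt's theorem,
$g\mapsto g^{-1}x_0$ identifies $R'\backslash G$ with $\cX$, also on points over
$F$ and over each $F_v$.

\subsubsection{Measures}\label{sss:measures}
Fix invariant gauge forms over $F$ on $V^n$, $D$, $S$, $U$ and $\Sym$, and give
$\Sym^*$ the dual form. They determine gauge forms on $R=DS$, on $R'=\ker\rho$
and on the fibre $\cX$. The form on $\cX$ is $G$-invariant. We give $G$ the
product of the forms on $R'$ and $R'\backslash G=\cX$. None of these groups has
a non-trivial $F$-rational character, so all are unimodular.

Let $\Sigma$ be a sufficiently large finite set of places. In particular it
contains the real and dyadic places, and outside it $\psi$ and $\pi$ are
unramified, $\lambda$ is a unit, and $V$, $x_0$ and the gauge forms have good
reduction. At $v\in\Sigma$ we use the measures defined by the gauge forms, with
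no convergence factors. At $v\notin\Sigma$ we give each group of integral points
volume one. We may make this choice because the right side of \eqref{e:main}
does not depend on the $dt_v$. The Tamagawa measure is then $C_G$ times the
product measure on $G(\mA)$, and $C_\lambda$ times the product measure on
$D(\mA)$, $R(\mA)$ and $R'(\mA)$, where
\begin{equation}\label{e:constants}
C_G=1/\Delta^\Sigma,\qquad C_\lambda=1/L^\Sigma(1,\chi_E).
\end{equation}

In this section $\phi,\phi'\in V_\pi$ and
$\varphi,\varphi'\in\mathcal S(V(\mA)^n)$ are decomposable. At $v\notin\Sigma$,
$\phi_v=\phi_v'$ is a spherical unit vector and $\varphi_v=\varphi_v'$ is the
characteristic function of $V(\cO_v)^n$.

\subsubsection{The theta lift}
Let $H$ be the metaplectic cover of $\Sp_n\subset\GL_{2n}$. For $a\in\GL_n$ and
$b\in\Sym$ put
\[
\mm(a)=\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix},\qquad
\nn(b)=\begin{pmatrix}1_n&b\\0&1_n\end{pmatrix}.
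\]
The maximal unipotent subgroup $N=\nn(\Sym)\,\mm(U)$ lifts to $H$. We give it
the measure $db\,du$ and the character
$\psi_\lambda(\nn(b)\mm(u))=\psi(q_{x_0}(b))\,\psi_U(u)$. The Weil
representation $\omega$ of $G\times H$ on $\mathcal S(V^n)$ preserves the $L^2$
inner product. Locally and globally it satisfies
\begin{equation}\label{e:weil}
\omega(g,\nn(b)\mm(u))\varphi(x)=\psi(q_x(b))\,\varphi(g^{-1}xu).
\end{equation}
Moreover a lift of $\mm(a)$ sends $\varphi(x)$ to $|\det a|^{n+1/2}\varphi(xa)$,
up to a constant of absolute value one. Put
\[
\theta(\varphi,\phi)(h)=\int_{[G]}\sum_{x\in V(F)^n}\omega(g,h)\varphi(x)\,\phi(g)\,dg,
\qquad
W(\xi)=\int_{[N]}\xi(h)\,\psi_\lambda(h)^{-1}\,dh .
\]

Let $\sigma$ be the representation of $H(\mA)$ generated by the theta lifts of
$V_\pi$. The following facts are established in \cite[Theorem~1, its proof, and
Remark~2]{FM1}. The representation $\sigma$ is irreducible, cuspidal and
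$\psi_\lambda$-generic. Its theta lift to the split $\SO(2n+1)$, for the
additive character attached to $\psi_\lambda$, is cuspidal and generic, with
weak lift $\Pi\otimes\chi_E$. By \cite[Chapter~11]{GRS}, as summarized in
\cite[\S1]{LM2}, this means that
\begin{equation}\label{e:descent}
\text{$\sigma$ is the $\psi_\lambda$-descent of $\Pi\otimes\chi_E$.}
\end{equation}

\subsection{Rallis inner product formula}
For $v\in\Sigma$ and $h\in H_v$ put
\begin{equation}\label{e:Z}
Z_v(h)=\int_{G_v}\langle\omega(g,h)\varphi_v,\varphi_v'\rangle\,
\langle\pi_v(g)\phi_v,\phi_v'\rangle_v\,dg .
\end{equation}
The integral converges absolutely, by Lemma~\ref{l:estimate} below. The next
two theorems are identities between forms which are continuous in the
archimedean data, so they hold for all smooth data.

\begin{theorem}\label{t:rallis}
Let $\xi=\theta(\varphi,\phi)$ and $\xi'=\theta(\varphi',\phi')$. For
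$h=(h_v)_{v\in\Sigma}$, the Petersson inner product over $[\Sp_n]$ satisfies
\begin{equation}\label{e:rallis}
\langle\sigma(h)\xi,\xi'\rangle
=C_G\,\frac{L^\Sigma(1/2,\pi)}{\Delta^\Sigma}\prod_{v\in\Sigma}Z_v(h_v).
\end{equation}
\end{theorem}

\begin{proof}
We may take $h=1$. We have only to translate the published formula for
$\mathrm O(V)=G\times\mu_2$, in which $[\mu_2]$ has volume $1/2$. It reads as
follows. Let $\tau$ be an irreducible cuspidal representation of
$\mathrm O(V)(\mA)$ whose theta lift to $H$ is cuspidal. Then the inner product
of two lifts is the value at $s=0$ of the continuation of
\[
\frac12\int_{\mathrm O(V)(\mA)}\mathcal F_s(g)\,\langle\tau(g)\phi,\phi'\rangle\,dg .
\]
This is the doubling integral of the Siegel--Weil section, for which
$\mathcal F_0(g)=\langle\omega(g,1)\varphi,\varphi'\rangle$. See
\cite[Proposition~6.1]{GT} and \cite[1.7, 1.10]{GQT}; the factor $1/2$ comes
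from the Siegel--Weil identity $A_0=2B_{-1}$ in the latter. The unramified
local integrals equal $L(s+1/2,\tau_v)/\prod_{j=1}^n\zeta_{F_v}(2s+2j)$, and for
tempered $\tau_v$ the local integrals converge near $s=0$ \cite[Lemma~7.2]{Ya}.

The first occurrence indices of the two extensions of $\pi_v$ to
$\mathrm O(V)_v$ add up to $2n+1$ \cite{SZ}, so at most one of them is at most
$n$. Hence there is a sign $\varepsilon_v$ such that every continuous
$G_v$-invariant pairing of $\mathcal S(V_v^n)$ with $\pi_v$ kills the functions
of parity $-\varepsilon_v$. Both sides of \eqref{e:rallis} are such pairings, so
we may assume that $\varphi_v$ and $\varphi_v'$ have parity $\varepsilon_v$.

Since $\sigma\ne0$ and the theta series of an odd function vanishes, we have
$\varepsilon_v=1$ outside $\Sigma$ and $\prod_v\varepsilon_v=1$. Thus
$\tau=\pi\boxtimes\varepsilon$ is automorphic. Passing from $\pi$ to $\tau$
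halves each of the two lifts and halves $\langle\phi,\phi'\rangle$. The formula
for $\tau$ is therefore \eqref{e:rallis} with both sides multiplied by $1/4$.
\end{proof}

Fix $v\in\Sigma$. As $\sigma\neq0$, we can choose the data at the other places so
that the factors of \eqref{e:rallis} other than $Z_v$ are non-zero. Hence $Z_v$
is always a matrix coefficient of $\sigma|_{H_v}$, which is a multiple of
$\sigma_v$. When $v$ is real, $Z_v$ is square integrable by \eqref{e:Mbound}
below. Taking $\xi=\xi'\ne0$, we conclude that
\begin{equation}\label{e:ds}
\text{$\sigma_v$ is a discrete series at every real place.}
\end{equation}

\subsection{Whittaker periods on the metaplectic group}
We recall that a matrix coefficient of $\sigma_v$, multiplied by
$\psi_\lambda^{-1}$, has a stable integral over $N_v$ \cite{LM1,LM2}.

\begin{theorem}[{Lapid--Mao \cite[Corollary~1.4]{LM2}}]\label{t:LM}
Let $\sigma$ be the $\psi_\lambda$-descent of an isobaric sum $\Pi'$ of $l$
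cuspidal representations over the totally real field $F$. Assume that
$\sigma_v$ is a discrete series at every real place. Then for $\Sigma$ large and
$\xi,\xi'\in\sigma$ unramified outside $\Sigma$,
\[
W(\xi)\,\overline{W(\xi')}
=2^{-l}\,\Delta^\Sigma\,\frac{L^\Sigma(1/2,\Pi')}{L^\Sigma(1,\Pi',\Sym^2)}
\int^{\st}_{\prod_{v\in\Sigma}N_v}\langle\sigma(h)\xi,\xi'\rangle\,
\psi_\lambda(h)^{-1}\,dh .
\]
\end{theorem}

By \eqref{e:descent} and \eqref{e:ds} this applies with
$\Pi'=\Pi\otimes\chi_E$, which has the same symmetric square as $\Pi$. For $\xi$
and $\xi'$ as in Theorem~\ref{t:rallis} we obtain
\begin{multline}\label{e:WW}
W(\xi)\,\overline{W(\xi')}
=2^{-l}\,C_G\,
\frac{L^\Sigma(1/2,\pi)\,L^\Sigma(1/2,\pi\times\chi_E)}{L^\Sigma(1,\pi,\Ad)}\\
\times\prod_{v\in\Sigma}\int_{N_v}^{\st}Z_v(h)\,\psi_\lambda(h)^{-1}\,dh .
\end{multline}

\subsection{Pull-back of the Whittaker period}

\begin{Definition}
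We say that $\varphi_v\in C_c^\infty(\Omega_v)$ \emph{matches}
$f_v\in C_c^\infty(G_v)$ if
\begin{equation}\label{e:match}
\varphi_v(g^{-1}x_0)=\int_{R_v'}f_v(r'g)\,dr'\qquad\text{for all $g\in G_v$.}
\end{equation}
\end{Definition}

Every $f_v$ is matched by some $\varphi_v$. Indeed the right side of
\eqref{e:match} is a smooth compactly supported function on $\cX_v$, and $\cX_v$
is a closed submanifold of $\Omega_v$.

\begin{proposition}\label{p:pullback}
Suppose that $\varphi_v$ matches $f_v$ for each $v\in\Sigma$, and put
$f=\otimes_{v\in\Sigma}f_v$. Then
\[
W(\theta(\varphi,\phi))=C_G\,C_\lambda^{-1}\,B(\pi(f)\phi).
\]
\end{proposition}

\begin{proof}
We first recall the unfolding from \cite{Fu}. By \eqref{e:weil}, integration
over $[\Sym]$ leaves only the terms of the theta series with $q_x=q_{x_0}$.
Suppose that the entries of such an $x$ are linearly dependent. The last entry
is anisotropic and orthogonal to the others, so it takes no part in a linear
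relation. Hence $xc=0$ for some column vector
\begin{equation}\label{e:column}
c={}^t(c_1,\dots,c_{i-1},1,0,\dots,0),\qquad i<n .
\end{equation}
For $z\in\mA$, adding $zc$ to column $i+1$ of $1_n$ gives an element of $U(\mA)$
which fixes $x$ and on which $\psi_U$ equals $\psi(z)$. So the $U(F)$-orbit of
$x$ contributes nothing. The remaining terms form the orbit $G(F)x_0$. As $\phi$
is rapidly decreasing, we may unfold:
\begin{align}
W(\theta(\varphi,\phi))
&=\int_{[U]}\int_{R'(F)\backslash G(\mA)}
\varphi(g^{-1}x_0u)\,\phi(g)\,\psi_U(u)^{-1}\,dg\,du\notag\\
&=\int_{R'(\mA)\backslash G(\mA)}\varphi(g^{-1}x_0)\,B(\pi(g)\phi)\,dg .
\label{e:unfold}
\end{align}
For the second line, write $x_0u=rx_0$ by \eqref{e:rho} and replace $g$ by $rg$.

Since $B$ is $(R(\mA),\chi_\lambda)$-equivariant, \eqref{e:unfold} depends on
$\varphi$ only through the integrals
\[
J_v(x)=\int_{U_v}\varphi_v(xu)\,\psi_U(u)^{-1}\,du,\qquad x\in\cX_v .
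\]
We claim that for $v\notin\Sigma$ these do not change when $\varphi_v$ is
replaced by the characteristic function of $K_vx_0$. By Witt's theorem over
$\cO_v$, the set $K_vx_0$ consists of the points of $\cX_v\cap V(\cO_v)^n$ whose
entries are independent modulo $\varpi_v$. If $x$ is such a point, then $xu$ is
integral only for $u\in U(\cO_v)$. So the two functions agree on every
$U_v$-orbit which meets $K_vx_0$.

On any other orbit we must show that $J_v=0$, and we may assume that the orbit
contains an integral point $x$. Then $xc\in\varpi_vV(\cO_v)$ for some $c$ as in
\eqref{e:column}. Add $zc$ to column $i+1$ of $u$, with
$z\in\varpi_v^{-1}\cO_v$. This preserves $du$ and $\varphi_v(xu)$, and it
multiplies $\psi_U(u)$ by $\psi(z)$. Hence $J_v(x)=0$, and the claim is proved.

After this replacement \eqref{e:match} holds at every place, with $f_v$ the
characteristic function of $K_v$ for $v\notin\Sigma$. The measure in
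\eqref{e:unfold} is $C_GC_\lambda^{-1}$ times the product of the local quotient
measures. Substituting \eqref{e:match} in \eqref{e:unfold} gives the proposition.
\end{proof}

The local counterpart of Proposition~\ref{p:pullback} is proved in
Section~\ref{s:local}.

\begin{proposition}\label{p:local}
Let $v\in\Sigma$, and suppose that $\varphi_v$ and $\varphi_v'$ match $f_v$ and
$f_v'$. Then
\begin{equation}\label{e:local}
\int_{N_v}^{\st}Z_v(h)\,\psi_\lambda(h)^{-1}\,dh
=\alpha_v\bigl(\pi_v(f_v)\phi_v,\,\pi_v(f_v')\phi_v'\bigr).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider the identity
\begin{multline}\label{e:partial}
B(\phi_1)\,\overline{B(\phi_2)}
=2^{-l}\,C_\lambda\,\Delta^\Sigma\,
\frac{L^\Sigma(1/2,\pi)\,L^\Sigma(1/2,\pi\times\chi_E)}
{L^\Sigma(1,\pi,\Ad)\,L^\Sigma(1,\chi_E)}\\
\times\prod_{v\in\Sigma}\alpha_v(\phi_{1,v},\phi_{2,v}).
\end{multline}
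Insert Propositions~\ref{p:pullback} and~\ref{p:local} in \eqref{e:WW}, and note
that $C_\lambda/C_G=\Delta^\Sigma/L^\Sigma(1,\chi_E)$ by \eqref{e:constants}.
This proves \eqref{e:partial} for $\phi_1=\pi(f)\phi$ and $\phi_2=\pi(f')\phi'$,
with the $f_v$ and $f_v'$ arbitrary.

Every vector of $\pi_v$ is a finite sum of vectors $\pi_v(f_v)\phi_v$. This is
clear at finite places, and at real places it is the Dixmier--Malliavin
theorem~\cite{DM}. By sesquilinearity, \eqref{e:partial} holds for all
decomposable vectors with the given components outside $\Sigma$. Take
$\phi_1=\phi_2=\phi$ and $\Sigma$ so large that
$\alpha_v^\natural(\phi_v,\phi_v)=1$ outside it. Restoring the Euler factors at
$\Sigma$ gives \eqref{e:main}.

Finally, $B$ is continuous because $[R]$ is compact. So $B(\phi)\ne0$ for some
decomposable $\phi$ all of whose components are $K_v$-finite. Then
\eqref{e:main} forces $\alpha_v(\phi_v,\phi_v)\ne0$ for every $v$, which is (1).
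\end{proof}

\section{Proof of the local equality}\label{s:local}

We fix $v\in\Sigma$ and omit it from the notation. Thus $F$ is $\mathbb R$ or a
$p$-adic field, and algebraic groups stand for their $F$-points.

\subsection{Two kernels}
Put $\Phi(g)=\langle\pi(g)\phi,\phi'\rangle$ and
$\Psi(r)=\langle\pi(r)\pi(f)\phi,\pi(f')\phi'\rangle$, and define
\[
\cM(g,h)=\langle\omega(g,h)\varphi,\varphi'\rangle,\qquad
\cK(g,r)=\int_Gf(r^{-1}yg)\,\overline{f'(y)}\,dy .
\]
The functions integrated on the two sides of \eqref{e:local} are
\begin{equation}\label{e:transforms}
Z(h)=\int_G\cM(g,h)\,\Phi(g)\,dg,\qquad
\Psi(r)=\int_G\cK(g,r)\,\Phi(g)\,dg .
\end{equation}
The second formula follows from the substitution $g=y^{-1}rz$. The next lemma
is \eqref{e:local} at the level of kernels, and $\pi$ does not occur in it.

\begin{lemma}\label{l:kernel}
For every $g\in G$ and every open subgroup $U'$ of $U$,
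\begin{multline*}
\int_{U'}\int_{\Sym}\cM(g,\nn(b)\mm(u))\,\psi_\lambda(\nn(b)\mm(u))^{-1}\,db\,du\\
=\int_{\rho^{-1}(U')}\cK(g,r)\,\chi_\lambda(r)^{-1}\,dr .
\end{multline*}
\end{lemma}

\begin{proof}
Let $u=\rho(r)$. By \eqref{e:weil},
\begin{equation}\label{e:M}
\cM(g,\nn(b)\mm(u))
=\int_\Omega\psi(q_x(b))\,\varphi(g^{-1}xu)\,\overline{\varphi'(x)}\,dx .
\end{equation}
The function $x\mapsto\varphi(g^{-1}xu)\overline{\varphi'(x)}$ lies in
$C_c^\infty(\Omega)$. Its integral along the fibres of the submersion $q$
therefore lies in $C_c^\infty(\Sym^*)$, and \eqref{e:M} is the Fourier transform
of that function. Fourier inversion at $q_{x_0}$ gives
\begin{align*}
\int_{\Sym}\cM(g,\nn(b)\mm(u))\,\psi(-q_{x_0}(b))\,db
&=\int_{\cX}\varphi(g^{-1}xu)\,\overline{\varphi'(x)}\,dx\\
&=\int_G\varphi(g^{-1}y^{-1}rx_0)\,\overline{f'(y)}\,dy\\
&=\int_{R'}\cK(g,rr')\,dr' .
\end{align*}
The second equality uses \eqref{e:match} for $\varphi'$ together with
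\eqref{e:rho}. The third uses \eqref{e:match} for $\varphi$. No constants appear,
by the choice of measures in \ref{sss:measures}. Now multiply by
$\psi_U(u)^{-1}=\chi_\lambda(r)^{-1}$ and integrate over $U'$. This is legitimate
because $\cK(g,\cdot)$ is continuous with compact support.
\end{proof}

It remains to integrate Lemma~\ref{l:kernel} against $\Phi$ and to change the
order of integration on both sides.

\subsection{Estimates}
Let $\Xi_G$ and $\Xi_H$ be the Harish-Chandra functions of $G$ and $\Sp_n$, and
let $\varsigma(g)=\log(2+\|g\|)$, where $\|g\|$ is the largest absolute value of
a matrix entry. Translation by elements of a compact set changes these
functions by bounded factors. We use three known facts.
\begin{enumerate}
\item[(a)] We have $|\Phi|\ll\Xi_G\,\varsigma^{-d}$, with $d=0$ if $F$ is
$p$-adic, since $\pi$ is tempered~\cite{CHH}, and with every $d$ if
$F=\mathbb R$, since $\pi$ is a discrete series~\cite[Theorem~15.2.4]{Wal}.
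\item[(b)] Let $P=MU_P$ be a parabolic subgroup of $G$ or $\Sp_n$. For each $d$
there is $d'$ such that
\[
\delta_P(m)^{1/2}\int_{U_P}\Xi(mu)\,\varsigma(mu)^{-d'}\,du
\ll\Xi_M(m)\,\varsigma(m)^{-d}\qquad(m\in M).
\]
This is due to Harish-Chandra; see \cite[7.2]{Wal} and
\cite[Proposition~II.4.5]{Wa1}. In particular, for large $d'$ the function
$\Xi_H\varsigma^{-d'}$ is integrable over $N$ and over $\nn(\Sym)$. Likewise
$\Xi_G\varsigma^{-d'}$ is integrable over $R$: take $U_P=S$ and $d=2$, and note
that $\delta_P=1$ and $\Xi_M\le1$ on the one-dimensional torus $D$.
\item[(c)] If $F$ is $p$-adic, then for every integer $c$ the function $\Xi_G$
is integrable over
\[
R_c=\{r\in R:\rho(r)_{i,i+1}\in\varpi^{-c}\cO\text{ for }1\le i<n\}.
\]
This is the estimate by which Waldspurger defines local Bessel integrals
\cite[4.3, 5.1]{Wa2}.
\end{enumerate}

\begin{lemma}\label{l:estimate}
There is $d_0$ such that, for all $\varphi,\varphi'\in\mathcal S(V^n)$ and all
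$d\ge0$,
\[
\int_G|\cM(g,h)|\,\Xi_G(g)\,\varsigma(g)^{-d}\,dg
\ll\Xi_H(h)\,\varsigma(h)^{d_0-d}\qquad(h\in H).
\]
\end{lemma}

\begin{proof}
We use the Cartan decompositions. Up to left and right factors in fixed compact
sets, $g$ is an element $a$ of a maximal split torus, with eigenvalues
$a_1^{\pm1},\dots,a_n^{\pm1},1$, and $h$ lies over $\mm(t)$ with
$t=\mathrm{diag}(t_1,\dots,t_n)$. Here $\mu_i=\log|a_i|$ and $\nu_j=\log|t_j|$
are non-negative and non-increasing, and $a_n=1$ if $G$ is not split. In all
cases the modulus characters of the minimal parabolic subgroups satisfy
\[
\delta_G(a)^{1/2}=\prod_i|a_i|^{n-i+1/2},\qquad
\delta_H(t)^{1/2}=\prod_j|t_j|^{n-j+1}.
\]

Choose coordinates $y$ on $V^n$ which diagonalize all the maps
$x\mapsto a^{-1}xt$. The eigenvalues $s$ of this map are the $t_j$ and the
$t_ja_i^{\pm1}$. The translates of $\varphi$ and $\varphi'$ by compact sets are
bounded by one fixed multiple of $\prod_y(1+|y|)^{-2}$. Each coordinate
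therefore contributes at most
\[
|s|^{1/2}\int_F(1+|sy|)^{-2}(1+|y|)^{-2}\,dy\ll\min(|s|,|s|^{-1})^{1/2},
\]
and so
\[
|\cM(g,h)|\ll\prod_j|t_j|^{-1/2}\prod_{i,j}\max(|a_i|,|t_j|)^{-1}.
\]
The maximum is at least $|a_i|$, which we use for $i<j$. It is at least $|t_j|$,
which we use for $i>j$. For $i=j$ it equals $|a_it_i|^{1/2}e^{|\mu_i-\nu_i|/2}$.
Writing $|\cdot|_1$ for the $\ell^1$ norm, we get
\[
|\cM(g,h)|\ll\delta_G(a)^{-1/2}\,\delta_H(t)^{-1/2}\,e^{-|\mu-\nu|_1/2}.
\]

The Jacobian of the Cartan decomposition of $G$ is $O(\delta_G(a))$. Also
$\Xi_G(a)\ll\delta_G(a)^{-1/2}(1+|\mu|_1)^{d_0}$ for some $d_0$, and
$\delta_H(t)^{-1/2}\ll\Xi_H(h)$. Hence the integral in the lemma is
\[
\ll\Xi_H(h)\int e^{-|\mu-\nu|_1/2}\,(1+|\mu|_1)^{d_0-d}\,da
\ll\Xi_H(h)\,(1+|\nu|_1)^{d_0-d}.
\]
The last step holds because the ratio of $1+|\mu|_1$ and $1+|\nu|_1$, taken in
either order, is at most $1+|\mu-\nu|_1$.
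\end{proof}

With $d$ as in (a), we now have
\begin{align}
\int_G|\cM(g,h)\,\Phi(g)|\,dg&\ll\Xi_H(h)\,\varsigma(h)^{d_0-d},\label{e:Mbound}\\
\int_G|\cK(g,r)\,\Phi(g)|\,dg&\ll\Xi_G(r)\,\varsigma(r)^{-d}.\label{e:Kbound}
\end{align}
The first bound holds for all $\varphi,\varphi'\in\mathcal S(V^n)$. The second
holds because its left side is at most
$\iint|f(z)f'(y)\Phi(y^{-1}rz)|\,dy\,dz$, and $f,f'$ have compact support. Since
$\Xi_H\varsigma^{d_0-d}$ is square integrable for large $d$, \eqref{e:Mbound}
also supplies the fact used for \eqref{e:ds}.

\subsection{Non-archimedean case}\label{ss:padic}
On each side of Lemma~\ref{l:kernel} we gain convergence by averaging the
character over a small compact group which preserves the kernel.

\subsubsection{Integration over $N$}
Let $U'$ be a compact open subgroup of $U$. Choose a lattice
$\Lambda\subset\Sym$ stable under $b\mapsto ub\,{}^tu$ for $u\in U'$. Then
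$N_j=\nn(\varpi^{-j}\Lambda)\,\mm(U')$ is a compact open subgroup of $N$ for each
$j$. Take $k\ge1$ so large that $\Gamma=1+\varpi^kM_n(\cO)$ stabilizes $\Lambda$
and
\[
\varphi(x\gamma u)=\varphi(xu),\quad\varphi'(x\gamma)=\varphi'(x)
\qquad(x\in V^n,\ \gamma\in\Gamma,\ u\in U').
\]
The substitution $x\mapsto x\gamma$ shows that \eqref{e:M} is invariant under
$b\mapsto\gamma b\,{}^t\gamma$, for all $g\in G$ and $u\in U'$. When integrating
it over $\varpi^{-j}\Lambda$, we may therefore replace $\psi(-\lambda b_{n,n}/2)$
by its $\Gamma$-average
\[
\eta(b)=\frac1{\mathrm{vol}(Y)}\int_{(0,\dots,0,1)+Y}
\psi\bigl(-\tfrac\lambda2\,y\,b\,{}^ty\bigr)\,dy,\qquad Y=\varpi^k\cO^n .
\]
This is a quadratic Gauss sum. Squaring it shows that $|\eta(b)|^2$ is at most
the proportion of $z\in Y$ for which $y\mapsto\psi(\lambda\,z\,b\,{}^ty)$ is
trivial on $Y$. That condition confines $zb$ to a fixed lattice, so
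\[
|\eta(b)|\ll(1+\|b\|)^{-1/2}.
\]
Consequently, uniformly in $g$ and $j$,
\[
\Bigl|\int_{N_j}\cM(g,h)\,\psi_\lambda(h)^{-1}\,dh\Bigr|
\ll\int_{U'}\int_{\Sym}\frac{|\cM(g,\nn(b)\mm(u))|}{(1+\|b\|)^{1/2}}\,db\,du .
\]
The denominator absorbs every power of $\varsigma(\nn(b))$. So by
\eqref{e:Mbound} and (b), the right side is integrable against $|\Phi(g)|\,dg$.
Dominated convergence and Lemma~\ref{l:kernel} now give
\begin{equation}\label{e:step1}
\lim_{j\to\infty}\int_{N_j}Z(h)\,\psi_\lambda(h)^{-1}\,dh
=\int_G\Phi(g)\int_{\rho^{-1}(U')}\cK(g,r)\,\chi_\lambda(r)^{-1}\,dr\,dg .
\end{equation}
For all sufficiently large $U'$, the left side is the stable integral in
\eqref{e:local}.

\subsubsection{Integration over $R$}
Let $T\subset G$ be the group of elements which are trivial on $L$, preserve
$X^+$, and multiply each $e_{-i}$ by some $a_i\in1+\varpi^{m}\cO$. Take $m\ge1$
so large that $f$ and $f'$ are left $T$-invariant. The group $T$ centralizes $D$
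and normalizes $S$. Conjugation by $T$ preserves the Haar measures, the function
$\Psi$, and each function $\cK(g,\cdot)$.

This conjugation multiplies $\rho(r)_{i,i+1}$ by $a_i/a_{i+1}$, where $a_n=1$.
The $n-1$ ratios range independently over $1+\varpi^m\cO$. Let $\varpi^{-c}\cO$
be the lattice dual to $\varpi^m\cO$ with respect to $\psi$. Then
\begin{equation}\label{e:average}
\text{the $T$-average of $\chi_\lambda^{-1}$ equals $\chi_\lambda^{-1}$ on $R_c$
and vanishes elsewhere.}
\end{equation}

Let $U'$ run through an increasing sequence of compact open subgroups which
exhaust $U$ and are normalized by the diagonal matrices in $\GL_n(\cO)$. By
\eqref{e:average} we may restrict the inner integral in \eqref{e:step1} to
$\rho^{-1}(U')\cap R_c$. By \eqref{e:Kbound} and (c), the integrand is integrable
over $G\times R_c$. Passing to the limit and using \eqref{e:transforms}, we get
\[
\int_N^{\st}Z(h)\,\psi_\lambda(h)^{-1}\,dh
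=\int_D\int_{S\cap R_c}\Psi(st)\,\chi_\lambda(s)^{-1}\,ds\,dt ,
\]
where the right side converges absolutely. Finally, exhaust $S$ by compact open
subgroups normalized by $T$ and apply \eqref{e:average} on each of them. This
identifies the inner integral with
$\int_S^{\st}\Psi(st)\chi_\lambda(s)^{-1}\,ds$, and \eqref{e:local} follows.

\subsection{Archimedean case}
Here $d$ may be taken arbitrarily large in \eqref{e:Mbound} and
\eqref{e:Kbound}. By (b), $\cM\Phi$ is integrable over $G\times N$ and $\cK\Phi$
is integrable over $G\times R$. Fubini's theorem and Lemma~\ref{l:kernel} with
$U'=U$ give
\[
\int_NZ\,\psi_\lambda^{-1}
=\int_G\Phi(g)\int_R\cK(g,r)\,\chi_\lambda(r)^{-1}\,dr\,dg
=\int_R\Psi\,\chi_\lambda^{-1}.
\]
This is \eqref{e:local}. Proposition~\ref{p:local} is proved, and with it
Theorem~\ref{t:main}.\qed

\end{document}
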